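\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\DZ}{\mathcal D_Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{A $T1$ theorem for Zygmund dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $T1$ theorem, with no cancellation assumption, for singular integrals adapted to the dilations $(x_1,x_2,x_3)\mapsto(\delta_1x_1,\delta_2x_2,\delta_1\delta_2x_3)$. For kernels with the critical decay, we show that $L^2$ boundedness alone implies the estimates with all Zygmund $A_p$ weights, whatever the H\"older exponents. For slower decay we determine the admissible weights in $L^2$ up to an endpoint. As in the product theory, the partial kernels are assumed to be $\BMO$-valued. Examples show that such an assumption is needed in the third variable separately: testing on rectangles and the vanishing of all $T1$ symbols do not imply boundedness.
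\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General background}
The $T1$ theorem of David and Journ\'e \cite{DJ} reduces the $L^2$ boundedness of a singular integral operator (SIO) to weak boundedness and $T1,T^*1\in\BMO$. Its product space version, due to Journ\'e \cite{Jo}, characterizes the simultaneous boundedness of $T$ and its partial adjoints. Dyadic proofs were given by Martikainen \cite{Ma} and Ou \cite{Ou}. R.~Fefferman \cite{Fe} showed that $L^2$ bounded bi-parameter SIOs are bounded with strong $A_p$ weights.

The Zygmund dilations are the simplest multi-parameter dilations that are not of product type. They preserve the \emph{Zygmund rectangles}, whose side lengths satisfy $\ell_3=\ell_1\ell_2$. The Muckenhoupt condition over these rectangles defines the class $A_{p,Z}$ of Fefferman and Pipher \cite{FP}, which is larger than the strong $A_p$ class.

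\subsection{Existing results for Zygmund dilations}
Convolution operators in this setting were studied in \cite{NW,RS,FP,HLLT}. Hyt\"onen, Li, Martikainen and Vuorinen \cite{HLMV} introduced non-convolution operators with
\[
|K(x,y)|\lesssim\frac{D_\theta(z)}{|z_1z_2z_3|},\qquad D_\theta(z)=\Big(\frac{|z_1z_2|}{|z_3|}+\frac{|z_3|}{|z_1z_2|}\Big)^{-\theta},\qquad z=x-y,
\]
and with H\"older exponents $\alpha_1$ in $x_1$ and $\alpha_{23}$ in $(x_2,x_3)$. They assumed cancellation conditions that remove all paraproducts. Under these they obtained a dyadic representation and estimates with strong weights. For $\theta=\alpha_1=1$ they obtained estimates with $A_{p,Z}$ weights \cite[Theorem 1.9, Corollary 7.6]{HLMV}, and they showed that these fail for $\theta<1$.

Airta, Li and Martikainen \cite{ALM} bounded the full Zygmund paraproducts on $L^p$ and proved a paraproduct free bilinear theorem. Compactness is studied in \cite{Cao}. Foster, Li and Martikainen \cite{FLM} recently proved a full $T1$ theorem for bi-parameter flag SIOs. They record that the Zygmund case is open, the main obstacle being the partial paraproducts.

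\subsection{Contributions of this paper}
By a \emph{Zygmund SIO} we mean an operator of the class of \cite{HLMV} with the cancellation conditions deleted. For $\sigma\subset\{1,2,3\}$, let $T_\sigma$ be the adjoint in the variables $\sigma$. Besides the symbols $T_\sigma1$ we use \emph{partial symbols}, obtained by applying $T$ or $T^*$ to a function of a single variable $x_i$. Definition \ref{def:KD} formulates two conditions on them. Condition (K) is the $\BMO$-valued estimate of the partial kernels away from the diagonal, and (D) is the corresponding testing condition on the diagonal. For the operators of \cite{HLMV}, all symbols and partial symbols vanish.

For a rectangle $R$ put $\operatorname{ecc}(R)=\max\{\ell_3/(\ell_1\ell_2),\ell_1\ell_2/\ell_3\}$.

\begin{thm}\label{thm:W}
Let $T$ be a Zygmund SIO with arbitrary $\theta,\alpha_1,\alpha_{23}\in(0,1]$. Suppose that $T$ satisfies {\rm(K)} and is bounded on $L^2$.
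\begin{enumerate}
\item[(a)] If $\theta=1$, possibly with a logarithmic loss, then $T$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_{p,Z}$.
\item[(b)] For any $\theta$, it is bounded on $L^p(w)$ for strong $A_p$ weights. It is also bounded on $L^2(w)$ whenever, for some $\gamma<\theta$ and all rectangles $R$,
\begin{equation}\label{eq:gamma}
\ave{w}_R\ave{w^{-1}}_R\lesssim\operatorname{ecc}(R)^{2\gamma}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:T1}
Let $T$ be a Zygmund SIO satisfying {\rm(K)}.
\begin{enumerate}
\item[(a)] If {\rm(D)} holds and $T_\sigma1\in\BMO_Z$ for all $\sigma$, then $T$ is bounded on $L^2$.
\item[(b)] If $T$ is bounded on $L^2$, then {\rm(D)} holds and $T1,T^*1\in\BMO_Z$.
\end{enumerate}
\end{thm}

Both theorems also apply to the partial adjoints, so we get a characterization of the same form as Journ\'e's.

\begin{cor}
Let $T$ be a Zygmund SIO with $\theta=1$, possibly with a logarithmic loss, such that every $T_\sigma$ satisfies {\rm(K)}. The following are equivalent.
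\begin{enumerate}
\item Every $T_\sigma$ satisfies {\rm(D)} and $T_\sigma1\in\BMO_Z$.
\item Every $T_\sigma$ is bounded on $L^2$.
\item Every $T_\sigma$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_{p,Z}$.
\end{enumerate}
\end{cor}

Even in the cancellative case, Theorem \ref{thm:W} improves on \cite{HLMV}: it removes the restriction $\alpha_1=1$, and it goes beyond strong weights for $\theta<1$. By \cite[Section 2.3]{HLMV}, condition \eqref{eq:gamma} with $\gamma=\theta$ is necessary for uniform bounds over the class. We do not decide the endpoint $\gamma=\theta<1$.

Zygmund SIOs are modelled on bi-parameter operators on $\R\times\R^2$. One might therefore expect that no condition on the variable $x_3$ alone is needed. This is false, and (K) cannot be omitted from Theorem \ref{thm:W}.

\begin{thm}\label{thm:ex}
There are families of Zygmund SIOs of logarithmic type, with $\alpha_1=\alpha_{23}=1$ and uniform constants, such that all $T_\sigma1$ and all partial symbols in the directions $x_1,x_2$ vanish, and such that respectively
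\begin{enumerate}
\item[(a)] $\|T_\sigma1_I\|_2\lesssim|I|^{1/2}$ for all $\sigma$ and all rectangles $I$, but $\|T\|_{L^2\to L^2}$ is arbitrarily large;
\item[(b)] $\|T\|_{L^2\to L^2}\lesssim1$, but $\|T\|_{L^p\to L^p}$ is arbitrarily large for each $p>2$.
\end{enumerate}
\end{thm}

\subsection{About the proof}
We start from the resolution and the coefficient estimates of \cite{HLMV}, but work in one fixed lattice, in the manner of Figiel \cite{Fi}. We split $T$ into shifts, partial paraproducts and a remainder. When extracting a paraproduct we subtract an average over an interval whose length grows with the distance in $x_3$. This removes the restriction on $\alpha_1$. It also makes the partial paraproducts in the direction $x_3$ act only on low frequencies in $(x_1,x_2)$, where they can be bounded.

For Theorem \ref{thm:W} the remainder is not estimated term by term. It is bounded on $L^2$ as a difference of bounded operators, and it is local with respect to a basis analogous to the flag basis of \cite{FLM}. A level set argument in the style of Chang and Fefferman \cite{CF} turns these two facts into weighted estimates. For Theorem \ref{thm:T1} we resolve the remainder into paraproducts, some of which are tri-parameter.

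\section{Zygmund singular integrals}

\subsection{Kernel assumptions}
Rectangles are written $I=I^1\times I^2\times I^3=I^1\times I^{23}$.

\begin{defn}[{\cite[Section 4]{HLMV}}, without the cancellation assumptions]
A \emph{Zygmund SIO} is a bilinear form $\ave{Tf,g}$ on linear combinations of indicators of rectangles with the following properties.
\begin{enumerate}
\item If $I^1,J^1$ are disjoint and $I^{23},J^{23}$ are disjoint, then $\ave{T1_I,1_J}$ is given by a kernel with $|K|\lesssim D_\theta(z)/|z_1z_2z_3|$. For increments $|h_i|\le|z_i|/2$, a difference in $x_1$ or $y_1$ gains the factor $(|h_1|/|z_1|)^{\alpha_1}$. A difference in $x_{23}$ or $y_{23}$ gains $(|h_2|/|z_2|+|h_3|/|z_3|)^{\alpha_{23}}$. The mixed second differences gain both factors.
\item If $I^1=J^1$ and $I^{23},J^{23}$ are disjoint, it is given by a kernel $K_{I^1}(x_{23},y_{23})$ of size $|I^1|D_\theta(|I^1|,z_2,z_3)/|z_2z_3|$, with the same gain for differences.
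\item If $I^{23}=J^{23}$ and $I^1,J^1$ are disjoint, it is given by a standard kernel $K_{I^{23}}(x_1,y_1)$ with exponent $\alpha_1$ and constant $\lesssim|I^{23}|$.
\item $|\ave{T1_I,1_I}|\lesssim|I|$ for Zygmund rectangles $I$.
\end{enumerate}
For the \emph{logarithmic type}, $D_\theta$ is replaced by $D_{\log}=D_1\log(1/D_1)$. Such an operator is a Zygmund SIO for every $\theta<1$.
\end{defn}

\subsection{Coefficients and resolution}
We use the standard dyadic lattice, and $J^{(r)}$ is the $r$th ancestor of $J$. The \emph{size} of a rectangle is the vector $\ell$ of its side lengths. A rectangle is \emph{sub-Zygmund} if $\ell_3\le\ell_1\ell_2$. The dyadic Zygmund rectangles form the family $\DZ$. A \emph{step function} is a finite combination of indicators of dyadic rectangles.

For an interval $J$ with halves $J_-,J_+$ let $\chi_J=1_{J_-}-1_{J_+}$ and $h_J=|J|^{-1/2}\chi_J$. For a rectangle $R$, the functions $\chi_R,h_R$ are the tensor products. For a set $A$ of variables, $\chi_I^A$ has the factor $\chi_{I^i}$ for $i\in A$ and $1_{I^i}$ for $i\notin A$. Call $A\subset\{1,2,3\}$ \emph{full} if $1\in A$ and $|A|\ge2$. The functions $\chi_I^A$ with $I\in\DZ$ and $A$ full form an orthogonal basis of $L^2$. Let $\cS$ be their linear span.

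Let $I$ be a dyadic rectangle. Let $s_i$ have integral $|I^i|$ and be constant on a dyadic interval in the same half-line as $I^i$, whose length and distance from $I^i$ are $\sim2^m$. Then
\begin{equation}\label{eq:appr}
(1_{I^1}-s_1)\otimes(1_{I^{23}}-s_2\otimes s_3)\in\cS.
\end{equation}
As $m\to\infty$ these functions tend to $1_I$ in $L^2$. By the size estimates, their pairings under $T$ with any step function converge as well. So it suffices to estimate $\ave{Tf,g}$ for $g\in\cS$.

Throughout, $P,Q\in\DZ$ have the same size $\ell$, and $P^i=Q^i+n_i\ell_i$. We let $k_i\ge0$ be the least integer with $|n_i|\le2^{k_i}$, and $|k|=k_1+k_2+k_3$. If $A\cup B$ is full, put
\[
t(P,Q)=t^{A,B}(P,Q)=|Q|^{-1}\ave{T\chi_P^A,\chi_Q^B}.
\]
By \cite[Proposition 8.3]{HLMV} and the discussion preceding it,
\begin{equation}\label{eq:Z}
|t(P,Q)|\lesssim2^{-|k|}\omega_k,\qquad\omega_k=(1+|k|)2^{-\alpha(k_1+k_2)-\theta(k_3-k_1-k_2)_+},
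\end{equation}
where $\alpha=\min\{\alpha_1,\alpha_{23},\theta\}$. The proof there uses only (1)--(4) and no cancellation assumption. In particular $|t(P,Q)|\lesssim\prod_i(1+|n_i|)^{-1-\eps}$ for some $\eps\in(0,1)$. From now on we use only \eqref{eq:Z} and the approximation \eqref{eq:appr}. Both are invariant under all partial adjoints.

For fixed $A,B$ and functions $\phi,\psi$ depending on $(P,Q)$, write
\[
[\phi\mid\psi]=\sum_{P,Q}t(P,Q)|Q|\ave{f,\phi}\ave{g,\psi}.
\]
We use the one-variable factors
\[
p_i=\frac{1_{P^i}}{|P^i|},\qquad\dot p_i=\frac{\chi_{P^i}}{|P^i|},\qquad p_i^r=\frac{1_{(P^i)^{(r)}}}{|(P^i)^{(r)}|},\qquad\hat p_i=p_i^{k_3},
\]
and the analogous $q_i,\dot q_i,q_i^r,\hat q_i$. A \emph{monomial} is a tensor product of three such factors, written without $\otimes$. The heights $r$ will be $k_2$ or $k_3$, and only $k_3$ in the third variable.

Let $f$ be a step function and $g\in\cS$. Telescoping in $x_1$ and then in $x_{23}$, as in \cite[Section 5.7]{HLMV}, gives
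\begin{equation}\label{eq:res}
\ave{Tf,g}=\sum_{A\cup B\text{ full}}\big[\,|P|^{-1}\chi_P^A\ \big|\ |Q|^{-1}\chi_Q^B\,\big].
\end{equation}
Every form derived below from a term of \eqref{eq:res} keeps the dotted factors of that term. These eliminate the very fine sizes, and the cancellation of $g$ eliminates the very coarse ones. Thus finitely many sizes contribute, and the series converge absolutely by \eqref{eq:Z}.

\subsection{Symbols}
For a sequence indexed by dyadic rectangles in $\R^d$, let
\[
\|b\|_{\Car}^2=\sup_\Omega\frac1{|\Omega|}\sum_{X\subset\Omega}|b_X|^2|X|,
\]
where $\Omega$ runs over finite unions of dyadic rectangles. We call $b$ \emph{Carleson} if this is finite. The dyadic $H^1$--$\BMO$ duality of \cite{CF} reads
\begin{equation}\label{eq:dual}
\sum_X|b_X||c_X||X|\lesssim\|b\|_{\Car}\int\Big(\sum_X|c_X|^21_X\Big)^{1/2}.
\end{equation}

\begin{defn}\label{def:KD}
For full $B$ let $\ave{T1,\chi_Q^B}=|Q|\sum_Pt^{\emptyset,B}(P,Q)$, extended linearly to $\cS$. We write $T1\in\BMO_Z$ if the sequences $(|Q|^{-1}\ave{T1,\chi_Q^B})_{Q\in\DZ}$ are Carleson.

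For $i\in\{1,2,3\}$, $n\in\mathbb Z$, $A\subset\{i\}$ and $A\cup B$ full, the \emph{partial symbol} is
\[
\mu_{i,n}(Q)=\sum_{P:\,n_i=n}t^{A,B}(P,Q).
\]
It is the normalized pairing with $\chi_Q^B$ of $T$ applied to $1_{P^i}(x_i)$ or $\chi_{P^i}(x_i)$. Write $Q=Q^i\times Q'$. Let $\|\mu_{i,n}\|$ be the supremum, over $Q^i,A,B$, of the Carleson norm of $Q'\mapsto\mu_{i,n}(Q)$. The following conditions are imposed on both $T$ and $T^*$, for all $i$ and some $\delta>0$:
\[
{\rm(K)}\quad\|\mu_{i,n}\|\lesssim|n|^{-1-\delta}\ \text{ for }|n|\ge2,\qquad\qquad{\rm(D)}\quad\|\mu_{i,n}\|\lesssim1\ \text{ for }|n|\le1.
\]
\end{defn}

The pointwise versions of (K) and (D) follow from \eqref{eq:Z}. The cancellation assumptions of \cite{HLMV} say that the sum of $t$ over $P^1$ vanishes when $1\in B\setminus A$, that the sum over $P^{23}$ vanishes when $A\subset\{1\}$ and $B\not\subset\{1\}$, and likewise for $T^*$. Under them all the symbols above vanish.

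We also need the standard paraproduct estimate. Let $A,B$ be disjoint, and let $X$ run over a family of dyadic rectangles whose size is determined by the side lengths in $A\cup B$. Then
\begin{equation}\label{eq:para}
\sum_X|b_X||X|^{-1}|\ave{f,\chi_X^A}||\ave{g,\chi_X^B}|\lesssim\|b\|_{\Car}\|f\|_2\|g\|_2.
\end{equation}
Indeed, let $M_*$ be the strong maximal operator, and let $\Delta^A_\lambda$ be the martingale difference in the variables $A$ at the scales $\lambda$. By \eqref{eq:dual}, the sum is at most a multiple of
\[
\|b\|_{\Car}\int\Big(\sum_\lambda(M_*\Delta_\lambda^Af)^2\Big)^{1/2}\Big(\sum_{\lambda}(M_*\Delta_\lambda^Bg)^2\Big)^{1/2}.
\]

\section{Weights and square functions}

\subsection{Zygmund weights}
Let $M$ be the maximal operator over all sub-Zygmund rectangles. We use the following facts from \cite{FP} and \cite[Section 5.4]{HLMV}. The Zygmund maximal operator is bounded on $L^p(w)$ for $w\in A_{p,Z}$. So is $M$, which is dominated by the composition of that operator with the maximal operator in $x_1$. These weights satisfy a reverse H\"older inequality on Zygmund rectangles, and Rubio de Francia extrapolation holds for them. For $0\le h\in L^p(w)$, the Rubio de Francia iteration gives $\mathcal Rh\ge h$ with $\|\mathcal Rh\|_{L^p(w)}\le2\|h\|_{L^p(w)}$ and $M\mathcal Rh\lesssim\mathcal Rh$.

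Let $w\in A_{2,Z}$. By the above, $w$ satisfies the $A_2$ condition on all sub-Zygmund rectangles. Hence, with uniform constants:
\begin{itemize}
\item the slices $w(\cdot,\cdot,x_3)$ and their averages in $x_3$ are strong $A_2$ weights on $\R^2$;
\item $\ave{w}_{I^1}$ is $A_2$ on the rectangles with $\ell_3=|I^1|\ell_2$, and symmetrically for $\ave{w}_{I^2}$;
\item for $R\subset\R^2$, the weight $\ave{w}_R(x_3)$ is $A_2$ on intervals of length $\lesssim|R|$.
\end{itemize}
Moreover, \eqref{eq:gamma} holds for some $\gamma<1$ depending only on $[w]_{A_{2,Z}}$. To see this, let $\ell_3=\lambda\ell_1\ell_2$ with $\lambda>1$, and stretch $R$ by $\lambda$ in $x_1$ to a Zygmund rectangle $\tilde R$. The $A_\infty$ property in $x_1$ gives $\ave{w^{\pm1}}_R\lesssim\lambda^{1-\eta}\ave{w^{\pm1}}_{\tilde R}$.

\subsection{Packets}
Let $\mathcal E$ be the dyadic intervals, or the dyadic rectangles in $\R^2$ of a fixed aspect ratio. For $I\in\mathcal E$ let $\nabla_If$ be the vector $(\ave f_J-\ave f_I)_J$, where $J\subset3I$ runs over the next generation. If $v$ is $A_2$ on rectangles of this shape, then
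\begin{equation}\label{eq:nabla}
\sum_{I\in\mathcal E}|\nabla_If|^2v(I)\lesssim\|f\|_{L^2(v)}^2.
\end{equation}
To prove it, expand $f$ in martingale differences $\Delta_Hf$. If $H$ lies $s$ generations above $I$, it contributes to $\nabla_If$ only if $3I$ meets the boundary of a child of $H$. For fixed $H$, such $I$ have total $v$-measure $\lesssim2^{-\eta s}v(H)$. Now sum over $s$, using the weighted square function estimate $\sum_H\|\Delta_Hf\|_\infty^2v(H)\lesssim\|f\|_{L^2(v)}^2$.

On $\R$ there is a local version. If $v$ is $A_2$ on intervals of length $\lesssim\lambda$, then \eqref{eq:nabla} holds for the sum over $|I|\lesssim\lambda$. This follows by extending $v$ by reflection from each interval of length $\sim\lambda$.

A \emph{$\kappa$-packet} of Zygmund size $\ell$ is a function that is constant on dyadic rectangles of size $\ell/2$, is supported in a rectangle of size $\lesssim2^\kappa\ell$, and has zero integral in $x_1$ and in $(x_2,x_3)$, or in $x_2$ and in $(x_1,x_3)$. Zero integrals in any two of the three variables are sufficient for the last condition.

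\begin{lem}\label{lem:pack}
Let $\kappa\ge0$ and $w\in A_{2,Z}$.
\begin{enumerate}
\item[(a)] There are functions $U_\ell f$ such that $|\ave{f,\phi}|\le\ave{U_\ell f,|\phi|}$ for all $\kappa$-packets $\phi$ of size $\ell$, and
\[
\sum_\ell\|U_\ell f\|_{L^2(w)}^2\lesssim(1+\kappa)^4\|f\|_{L^2(w)}^2.
\]
\item[(b)] Let $\phi=\phi_i\otimes1_X$. Here $\phi_i(x_i)$ has zero integral, is constant on dyadic intervals of length $\ell_i/2$, and is supported in an interval of length $\lesssim2^\kappa\ell_i$. Also $X$ is a dyadic rectangle, with $|X|\ge2^\kappa\ell_3$ if $i=3$. There are functions $V_{\ell_i}f$, independent of $\phi$, such that $|\ave{f,\phi}|\le\ave{V_{\ell_i}f,|\phi|}$ and
\[
\sum_{\ell_i}\|V_{\ell_i}f\|_{L^2(w)}^2\lesssim(1+\kappa)^2\|f\|_{L^2(w)}^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider one system $\mathcal E$. Let $\phi$ have zero integral, be supported in $3H$, and be constant on the cells $m$ generations below $H$. Let $E$ be the conditional expectation on these cells. Then $\ave{f,\phi}=\ave{Ef-\ave f_H,\phi}$. By telescoping, for $x\in3H$ the number $Ef(x)-\ave f_H$ is a sum of $m$ entries of vectors $\nabla_If$ with $x\in3I$, one for each generation.

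(a) Apply this in $x_1$. Then, for each resulting $I^1$, apply it in $x_{23}$ with the aspect ratio $|I^1|$. Each time $m\lesssim1+\kappa$. Treating the second kind of packet symmetrically, we can take
\[
U_\ell f=C\sum_I\big(|\nabla_{I^1}\nabla_{I^{23}}f|+|\nabla_{I^2}\nabla_{I^{13}}f|\big)1_{3I}.
\]
Here $I\in\DZ$ runs over the $O((1+\kappa)^2)$ sizes within a factor $C2^{C\kappa}$ of $\ell$. Now use \eqref{eq:nabla} in $x_{23}$ with the weight $\ave w_{I^1}$ and then in $x_1$, and symmetrically for the second term.

(b) For $i=1,2$ take $V_{\ell_i}f=C\sum_I|\nabla_If|1_{3I}(x_i)$, summed over $\ell_i\le|I|\lesssim2^\kappa\ell_i$, and use \eqref{eq:nabla}.

For $i=3$, let $\mathcal P$ be the projection in $(x_1,x_2)$ onto the $h_R$ with $|R|\ge2^\kappa\ell_3$. Since $\mathcal P1_X=1_X$, we may take $V_{\ell_3}f=C\sum_I|\mathcal P\nabla_If|1_{3I}(x_3)$. Put $f_R=\ave{f,h_R}$, a function of $x_3$. The bi-parameter square function estimate for the weight $\ave w_I$ gives
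\[
\sum_{\ell_3}\|V_{\ell_3}f\|_{L^2(w)}^2\lesssim(1+\kappa)^2\sum_R\sum_{|I|\lesssim|R|}|\nabla_If_R|^2\int_I\ave w_R .
\]
By the local version of \eqref{eq:nabla}, the double sum is at most a multiple of
\[
\sum_R\int|f_R|^2\ave w_R\,dx_3\lesssim\|f\|_{L^2(w)}^2.\qedhere
\]
\end{proof}

\subsection{The sub-Zygmund basis}
Let $\mathcal B\subset\cS$ consist of the functions $h_J$ with $J$ dyadic and sub-Zygmund, together with the functions $|J|^{-1/2}\chi_J^{\{1,2\}}$ with $J\in\DZ$. It is an orthonormal basis of $L^2$. Let $J_e$ be the rectangle of $e\in\mathcal B$, and put
\[
Sf=\Big(\sum_{e\in\mathcal B}|\ave{f,e}|^2\frac{1_{J_e}}{|J_e|}\Big)^{1/2}.
\]
The $A_2$ property of $\ave w_R$ on intervals of length $|R|$ gives
\[
\|Sf\|_{L^2(w)}^2\lesssim\sum_R\int|f_R|^2\ave w_R\,dx_3\lesssim\|f\|_{L^2(w)}^2.
\]
By extrapolation and duality, $\|Sf\|_{L^p(w)}\sim\|f\|_{L^p(w)}$ for $w\in A_{p,Z}$.

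\section{Model operators}

\subsection{Shifts}
A form $[\phi\mid\psi]$ is a \emph{shift} if $\phi$ and $\psi$ are $|k|$-packets and are signed sums of boundedly many monomials. It is \emph{admissible} if every pair consisting of a monomial of $\phi$ and a monomial of $\psi$ has one of the following properties.
\begin{enumerate}
\item[(i)] The two monomials are supported on $P$ and on $Q$.
\item[(ii)] Their third factors are both supported on $P^3$, or both on $Q^3$.
\item[(iii)] One of them contains $\hat p_j$ or $\hat q_j$ with $j\in\{1,2\}$.
\end{enumerate}

\begin{prop}\label{prop:shift}
Every shift is bounded on $L^2$. An admissible shift is bounded on $L^2(w)$ if \eqref{eq:gamma} holds with $\gamma<\theta$.
\end{prop}

\begin{proof}
Fix $k$ and $\ell$, and use Lemma \ref{lem:pack}(a) on both sides. Then fix a pair of monomials. In the variable $i$, their factors are bounded by the normalized indicators of intervals $X,Y$, which are ancestors of heights $r,r'\ge0$ of $P^i$ or $Q^i$. Put $\tau_i=2^{\max(r,r')}\ell_i$ if both come from $P^i$ or both from $Q^i$. Otherwise put $\tau_i=2^{\max(r,r',k_i)}\ell_i$. Counting the pairs $(P^i,Q^i)$ gives
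\[
\sum_{P^i,Q^i}\ell_i2^{-k_i}\frac{1_X(y)}{|X|}\frac{1_Y(x)}{|Y|}\lesssim\frac1{\tau_i}1_{\{|x-y|\lesssim\tau_i\}}.
\]
By \eqref{eq:Z}, the contribution of $(k,\ell)$ is thus at most a multiple of
\[
\omega_k\sup_R\big(\ave w_R\ave{w^{-1}}_R\big)^{1/2}\|U_\ell f\|_{L^2(w)}\|U_\ell g\|_{L^2(w^{-1})},
\]
where $R$ has size $\sim\tau$. Each of (i)--(iii) implies $\tau_3/(\tau_1\tau_2)\le2^{(k_3-k_1-k_2)_+}$, and $w$ is $A_2$ on sub-Zygmund rectangles. Summing over $\ell$ by Cauchy--Schwarz, we are left with
\[
\sum_k\omega_k(1+|k|)^42^{\gamma(k_3-k_1-k_2)_+}<\infty.
\]
For $w=1$ no admissibility is needed.
\end{proof}

\subsection{Partial paraproducts}
Put
\[
\rho_1=q_2q_3,\qquad\rho_2=q_1q_3,\qquad\rho_3=\hat q_1q_2.
\]
A \emph{partial paraproduct in the direction $i$} is a form $[\phi_i\rho_i\mid\psi]$ with $A\subset\{i\}$ and $\phi_i\in\{\dot p_i,p_i-q_i\}$. Here $\psi$ is a packet whose $i$th factor is $q_i$, $\dot q_i$ or $q_i-p_i$, and whose other factors are $q_j$ or $\dot q_j$. These functions depend on $P$ only through $P^i$. Summing over the other sides of $P$ therefore produces the coefficient $\mu_{i,n}(Q)$.

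We also include the \emph{transposed} forms, in which $f,P,A$ are exchanged with $g,Q,B$. Their coefficients are the partial symbols of $T^*$. We call the part with $|n|\ge2$ \emph{far} and the part with $|n|\le1$ \emph{near}.

\begin{prop}\label{prop:pp}
Let $w\in A_{2,Z}$. Far partial paraproducts are bounded on $L^2(w)$ under {\rm(K)}, and near ones under {\rm(D)}.
\end{prop}

\begin{proof}
By symmetry consider a form that is not transposed. Fix $k_i=\kappa$ and $\ell_i$. Write $x=(x_i,x')$. For $x_i$ in a dyadic interval $L$ of length $\ell_i$, define
\[
\Phi(x)=\sup_{X\ni x'}\ave{V_{\ell_i}f}_{L\times X},\qquad\Gamma(x)=\Big(\sum_{Q\in\DZ:\ Q^i=L,\ Q'\ni x'}\ave{U_\ell g}_Q^2\Big)^{1/2},
\]
where $\ell$ is the size of $Q$. The supremum is over dyadic $X$ with $L\times X\in\DZ$ if $i=1,2$, and over dyadic $X$ with $|X|=2^\kappa\ell_3$ if $i=3$. In all cases $\Phi\le MV_{\ell_i}f$. Hence Lemma \ref{lem:pack} gives
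\[
\sum_{\ell_i}\|\Phi\|_{L^2(w)}^2\lesssim(1+\kappa)^2\|f\|_{L^2(w)}^2,\qquad\sum_{\ell_i}\|\Gamma\|_{L^2(w^{-1})}^2\lesssim(1+\kappa)^4\|g\|_{L^2(w^{-1})}^2.
\]
For fixed $P^i,Q^i$, estimate \eqref{eq:dual} and Lemma \ref{lem:pack} bound the sum over $Q'$ by a multiple of
\[
\ell_i2^{-\kappa(1+\delta)}\int_{\R^2}\big(\Phi(P^i,x')+\Phi(Q^i,x')\big)\big(\Gamma(P^i,x')+\Gamma(Q^i,x')\big)\,dx'.
\]
Summing over $P^i,Q^i$ gives $2^{-\delta\kappa}\int(\Phi+\mathcal A\Phi)\Gamma$, up to a constant. Here $\mathcal A$ averages in $x_i$ over the centred interval of radius $C2^\kappa\ell_i$. So it suffices to prove
\begin{equation}\label{eq:avg}
\|\mathcal A\Phi\|_{L^2(w)}\lesssim\|\Phi\|_{L^2(w)}.
\end{equation}

For $i=1,2$ this is clear, since $w$ is $A_2$ in $x_i$. For $i=3$ we use the special form of $\Phi$. Let $0\le h\in L^2(w^{-1})$ and $W=\mathcal Rh$. Fix $x_3$. Then $v=\mathcal AW(\cdot,x_3)$ is a strong $A_2$ weight on $\R^2$. If $|X|=2^\kappa\ell_3$, then
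\[
\ave v_X\lesssim MW(x',x_3)\lesssim W(x',x_3),\qquad x'\in X.
\]
By Chebyshev's inequality, the set $G=\{v\le CW(\cdot,x_3)\}$ covers half of every such $X$. Each level set $O=\{\Phi(\cdot,x_3)>s\}$ is a union of such $X$. Thus $O\subset\{M_*1_{O\cap G}\ge1/2\}$, and
\[
v(O)\lesssim v(O\cap G)\lesssim\int_OW(x',x_3)\,dx'.
\]
Integrating in $s$ and $x_3$ gives $\int h\,\mathcal A\Phi\le\int\Phi\,\mathcal AW\lesssim\int\Phi W$. This proves \eqref{eq:avg}.
\end{proof}

\subsection{Local operators}
A form $[\phi\mid\psi]$ is \emph{local} if $\phi$ is a multiple of some $\chi_X^{A'}$, where $X$ is a dyadic sub-Zygmund rectangle, and $\psi$ is supported in $3X$. Near partial paraproducts are sums of local forms.

If $e\in\mathcal B$ and $\ave{e,\chi_X^{A'}}\ne0$, then $X\subset J_e$. In the variables where $e$ is cancellative this is clear. If $e$ is not cancellative in $x_3$, use
\[
|X^3|\le|X^1||X^2|\le|J_e^1||J_e^2|=|J_e^3|.
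\]
So a local form vanishes when $f=e$ and $g=0$ on $3J_e$.

\begin{prop}\label{prop:loc}
Let $1<r\le2$. Let $\Lambda$ be bounded on $L^{r'}$, and suppose that $\Lambda e$ is supported in $3J_e$ for all $e\in\mathcal B$. If $|g|\le W$ and $M(W^r)\lesssim W^r$, then
\[
|\ave{\Lambda f,g}|\lesssim\int Sf\cdot W,\qquad f\in\operatorname{span}\mathcal B.
\]
\end{prop}

\begin{proof}
Consider the $e$ with $\ave{f,e}\ne0$. Let $m$ be the largest integer such that $Sf>2^m$ on more than half of $J_e$. Define $m'$ by $2^{m'}\le\ave W_{J_e}<2^{m'+1}$. Let $f_{m,m'}$ be the part of the expansion of $f$ with given $m,m'$, and let $O$ be the union of the corresponding $3J_e$.

Since $MW\lesssim W$, we have $W\ge c2^{m'}$ on these $J_e$. Hence the set
\[
E_{m,m'}=\{Sf>2^m\}\cap\{c2^{m'}\le W\le2^{m'+3}\}
\]
covers a quarter of each of them, and $O\subset\{M1_{E_{m,m'}}\gtrsim1\}$. As $M$ is bounded on $L^2$ and on $L^2(W^r)$, it follows that
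\[
|O|\lesssim|E_{m,m'}|,\qquad\int_OW^r\lesssim2^{m'r}|E_{m,m'}|.
\]
Moreover, $Sf\le2^{m+1}$ on half of each $J_e$. The Fefferman--Stein inequality then gives
\[
\|f_{m,m'}\|_{r'}\lesssim\|Sf_{m,m'}\|_{r'}\lesssim\|1_{O\cap\{Sf\le2^{m+1}\}}Sf\|_{r'}\lesssim2^m|E_{m,m'}|^{1/r'}.
\]
Since $\Lambda f_{m,m'}$ is supported in $O$, H\"older's inequality yields
\[
|\ave{\Lambda f_{m,m'},g}|\lesssim2^{m+m'}|E_{m,m'}|.
\]
Finally, $\sum_{m,m'}2^{m+m'}1_{E_{m,m'}}\lesssim Sf\cdot W$.
\end{proof}

\section{Dyadic decomposition and weighted estimates}

\begin{prop}\label{prop:dec}
The form $\ave{Tf,g}$ is a finite sum of admissible shifts, partial paraproducts and local forms.
\end{prop}

\begin{proof}
We use the following observation repeatedly. Suppose that two monomials share a dotted factor in the variable $a$ and otherwise consist of averages. If $a\in\{1,2\}$, their difference is a packet. If $a=3$, it is a sum of two packets, obtained by changing first the factor in $x_1$ and then the factor in $x_2$.

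Consider a term $[F\mid G]$ of \eqref{eq:res}.

\emph{Case 1: $|A|,|B|\ge2$.} This is an admissible shift by (i).

\emph{Case 2: $A=\{a\}$, $|B|\ge2$.} Write $F=(F-\dot p_a\rho_a)+\dot p_a\rho_a$. The second term gives a partial paraproduct. The first gives admissible shifts. Indeed, the new monomials satisfy (ii) if $a\ne3$, and (iii) if $a=3$.

\emph{Case 3: $A=\emptyset$, $|B|\ge2$.} We have
\begin{align*}
p_1p_2p_3={}&(p_1-\hat q_1)(p_2p_3-q_2q_3)+\hat q_1(p_2-q_2)(p_3-q_3)+(\hat q_1-q_1)(p_2-q_2)q_3\\
&+(p_1-q_1)\rho_1+(p_2-q_2)\rho_2+(p_3-q_3)\rho_3+q_1q_2q_3.
\end{align*}
The first line consists of packets, and each of its monomials other than $p_1p_2p_3$ contains $q_3$ or $\hat q_1$. It therefore gives admissible shifts. The next three terms give partial paraproducts. The last gives the \emph{full paraproduct} $[q_1q_2q_3\mid G]$, which is local.

Cases 2 and 3 have transposed versions. The transposed full paraproduct $[F\mid p_1p_2p_3]$ is also local.

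\emph{Case 4: $A=\{a\}$, $B=\{b\}$.} Here $a\ne b$ and $1\in\{a,b\}$. Let $c$ be the third index. Then $F=\dot p_ap_bp_c$ and $G=q_a\dot q_bq_c$. Put
\[
\begin{aligned}
F^*&=\dot p_a\hat q_bq_c^{k_c},&G^*&=p_a\dot q_bp_c&&\text{if }b\ne3,\\
F^*&=\dot p_1q_2^{k_2}q_3,&G^*&=\hat p_1p_2\dot q_3&&\text{if }b=3.
\end{aligned}
\]
Then
\begin{align*}
[F\mid G]={}&[F-F^*\mid G-G^*]+[F^*\mid(q_a-p_a)\dot q_bq_c]+[\dot p_a(p_b-q_b)p_c\mid G^*]\\
&+[F^*\mid p_a\dot q_bq_c]+[\dot p_aq_bp_c-F^*\mid G^*].
\end{align*}

The first term consists of admissible shifts. The pair $(F,G)$ satisfies (i). If $b\ne3$, then $F^*$ satisfies (iii) and the pair $(F,G^*)$ satisfies (ii). If $b=3$, then $G^*$ satisfies (iii) and the pair $(F^*,G)$ satisfies (ii). An intermediate monomial, when one is needed, contains $\hat q_1$ or $\hat p_1$.

In the second term, replace $F^*$ by $\dot p_a\rho_a$. This produces a partial paraproduct, and the error is a shift. If $a=3$, both monomials of the error contain $\hat q_1$. If $a\ne3$, then $\dot p_a\rho_a$ satisfies (ii), while $F^*$ satisfies (iii) when $c=3$ and (ii) when $b=3$. So the shift is admissible.

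The third term is a transposed partial paraproduct in the direction $b$.

The fourth term is local, because the support of $F^*$ is sub-Zygmund.

If $b\ne3$, the fifth term is a difference of two local forms, since $P^c\subset3(Q^c)^{(k_c)}$. If $b=3$, its left function is the packet $\dot p_1(p_2-q_2^{k_2})q_3$. Replacing $\hat p_1$ by $p_1$ in $G^*$ then costs a shift that satisfies (ii). What remains is again a difference of two local forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Write $T=T'+\Lambda$, where $T'$ is the sum of the shifts and far partial paraproducts of Proposition \ref{prop:dec}. By Propositions \ref{prop:shift} and \ref{prop:pp}, $T'$ is bounded on $L^2(w)$ under \eqref{eq:gamma} with $\gamma<\theta$. This includes all strong $A_2$ weights, so $T'$ is bounded on every $L^p$ by extrapolation.

Thus $\Lambda$ is bounded on $L^2$. On $\cS\times\cS$ it is a sum of local forms. By \eqref{eq:appr}, the functions in $\cS$ that vanish on $3J_e$ are dense in $L^2((3J_e)^c)$. Hence $\Lambda e$ is supported in $3J_e$.

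Let $1<p<2$ and $g\in L^{p'}\cap L^2$. Apply Proposition \ref{prop:loc} with $r=2$ and $W=(\mathcal R|g|^2)^{1/2}$, the iteration being taken in $L^{p'/2}$. This shows that $\Lambda$, and hence $T$, is bounded on $L^p$. The same holds for $T^*$. So $T$, and with it $\Lambda$, is bounded on every $L^q$ with $1<q<\infty$.

Now let $w\in A_{2,Z}$. By the reverse H\"older inequality there is $r\in(1,2)$ with $w^{-1}\in A_{2/r,Z}$. Apply Proposition \ref{prop:loc} with $W=(\mathcal R|g|^r)^{1/r}$, the iteration being taken in $L^{2/r}(w^{-1})$. We get
\[
|\ave{\Lambda f,g}|\lesssim\|Sf\|_{L^2(w)}\|W\|_{L^2(w^{-1})}\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\]
This proves the $L^2(w)$ claim in (b). The claim on strong weights follows by extrapolation.

In (a), every $w\in A_{2,Z}$ satisfies \eqref{eq:gamma} with some $\gamma<1$, and we may regard $T$ as having an exponent $\theta\in(\gamma,1)$. The resulting bound depends on $w$ only through $[w]_{A_{2,Z}}$, so extrapolation finishes the proof.
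\end{proof}

\section{The $T1$ theorem}

\subsection{Resolution of the mixed terms}
On unweighted $L^2$, admissibility plays no role. In particular, we may replace $\hat q_1$ by $q_1$ in $\rho_3$ at the cost of a shift, and we do so throughout this section.

Keep Cases 1--3 above. In Case 4 put $F'=\dot p_aq_bp_c$ and $G'=p_a\dot q_bq_c$, and write
\[
[F\mid G]=[F'\mid G']+[F-F'\mid G]+[F'\mid G-G'].
\]
Both $F-F'$ and $G-G'$ are packets. As in Case 2, the last two terms are partial paraproducts plus shifts.

To treat $[F'\mid G']$, let $R=P^a\times Q^b$. Let $\ell_R$ be the length in the variable $c$ that completes $R$ to a Zygmund rectangle. Put $F_R=\ave{f,\dot p_aq_b}$ and $G_R=\ave{g,p_a\dot q_b}$, which are functions of $x_c$. Summing over $Q^a$ and $P^b$ gives
\[
[F'\mid G']=\sum_R|R|\ell_R\sum_{I,I'}t_R(I,I')\ave{F_R}_I\ave{G_R}_{I'}.
\]
Here $I=P^c$ and $I'=Q^c$ have length $\ell_R$, and $|t_R|\lesssim(1+|n_c|)^{-1-\eps}$.

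Let $\beta_R$ equal $\sum_It_R(I,I')$ on $I'$, and let $\beta'_R$ equal $\sum_{I'}t_R(I,I')$ on $I$. Their values are the normalized coefficients of $T_{\{a\}}1$ and $T_{\{a,c\}}1$ with respect to the functions $\chi^{\{a,b\}}_{R\times I}$. Expand $\ave{F_R}_I-\ave{F_R}_{I'}$ in the Haar functions $h_J$ with $|J|>\ell_R$. This gives
\begin{equation}\label{eq:flux}
\begin{split}
[F'\mid G']={}&\sum_R\sum_{|I|=\ell_R}|R||I|\ave{\beta_R}_I\ave{F_R}_I\ave{G_R}_I\\
&+\sum_R\sum_{|J|>\ell_R}|R|\ave{\beta_R'-\beta_R,h_J}\ave{F_R,h_J}\ave{G_R}_J+\mathcal E,
\end{split}
\end{equation}
where
\[
\mathcal E=\sum_R|R|\ell_R\sum_{J,I,I'}t_R(I,I')\ave{F_R,h_J}\big(h_J(I)-h_J(I')\big)\big(\ave{G_R}_{I'}-\ave{G_R}_J\big).
\]

\begin{lem}
$|\mathcal E|\lesssim\|f\|_2\|g\|_2$.
\end{lem}

\begin{proof}
Fix $k_c=\kappa$ and $|J|=2^s\ell_R$. For a given $J$, at most $O(2^\kappa\min\{2^s,2^\kappa\})$ pairs $(I,I')$ have $h_J(I)\ne h_J(I')$. For fixed $s$, the functions $h_{R^a}\otimes|R^b|^{-1/2}1_{R^b}\otimes h_J$ are orthonormal. Hence
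\[
\sum_R|R|\ell_R\sum_{J,I,I'}|\ave{F_R,h_J}|^2|h_J(I)-h_J(I')|^2\lesssim2^\kappa\min\{1,2^{\kappa-s}\}\|f\|_2^2.
\]
The last factor in $\mathcal E$ is the pairing of $g$ with an $(s+\kappa)$-packet. It is therefore at most $\ave{U_\ell g}_{R\times I'}+\ave{U_\ell g}_{R\times J}$. The corresponding sum of squares is $\lesssim2^\kappa(1+s+\kappa)^4\|g\|_2^2$. By Cauchy--Schwarz, this part of $\mathcal E$ has norm
\[
\lesssim2^{-\eps\kappa}\min\{1,2^{(\kappa-s)/2}\}(1+s+\kappa)^2,
\]
which is summable in $s$ and $\kappa$.
\end{proof}

We have obtained the decomposition
\begin{equation}\label{eq:dec2}
T=T_0+\Pi_{\rm far}+\Pi.
\end{equation}
Here $T_0$ consists of the shifts and the forms $\mathcal E$, and it is bounded on $L^2$. The operator $\Pi_{\rm far}$ consists of the far partial paraproducts, and it is bounded on $L^2$ under (K). The form $\Pi$ consists of the near partial paraproducts, the full paraproducts, and the two explicit sums in \eqref{eq:flux}.

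\subsection{Sufficiency}
\begin{proof}[Proof of Theorem \ref{thm:T1}(a)]
The near partial paraproducts are bounded by Proposition \ref{prop:pp}. The full paraproducts and the first sum in \eqref{eq:flux} are bounded by \eqref{eq:para}.

For the second sum in \eqref{eq:flux}, Bessel's inequality gives
\[
\sum_{R\times J\subset\Omega}|R||\ave{\beta_R'-\beta_R,h_J}|^2\le\sum_{R\times I\subset\Omega,\ |I|=\ell_R}|R||I||\ave{\beta_R'-\beta_R}_I|^2\lesssim|\Omega|.
\]
So \eqref{eq:para} applies again, now over all dyadic rectangles and with the sets $\{a,c\}$ and $\{b\}$.
\end{proof}

\subsection{Necessity}
The following lemma handles the Haar functions that have a non-cancellative factor.

\begin{lem}\label{lem:fill}
For each dyadic rectangle $R\subset\R^{d-1}$, let $\beta_R$ be a bounded function on $\R$ that is constant on the dyadic intervals of some length $\ell_R$. Suppose that
\begin{enumerate}
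\item the sequence $(|L|^{-1}\ave{\beta_R,\chi_L})_{R\times L}$ is Carleson in $\R^d$;
\item the sequences $(\ave{\beta_R}_L)_{R:\,\ell_R<|L|}$ are Carleson in $\R^{d-1}$, uniformly in $L$.
\end{enumerate}
Then $(\ave{\beta_R}_L)_{R\times L:\,|L|=\ell_R}$ is Carleson in $\R^d$.
\end{lem}

\begin{proof}
Let $g$ be a finite combination of functions $\chi_R\otimes1_L$ with $R\times L\subset\Omega$ and $|L|=\ell_R$. Put $G_R=|R|^{-1}\ave{g,\chi_R}$ and $F_R=\ave{1_\Omega}_R$. Then $F_R=1$ on the support of $G_R$. Telescoping in $\int\beta_RF_RG_R$ gives
\begin{multline*}
\int\beta_RG_R=\sum_{|L|>\ell_R}\Big(\ave{\beta_R}_L\ave{F_R,h_L}\ave{G_R,h_L}\\
+\ave{\beta_R,h_L}\ave{F_R}_L\ave{G_R,h_L}+\ave{\beta_R,h_L}\ave{F_R,h_L}\ave{G_R}_L\Big).
\end{multline*}
Multiply by $|R|$ and sum over $R$. For the first term, use (2) and \eqref{eq:para} for each $L$, and then Cauchy--Schwarz in $L$. For the other two terms, use (1) and \eqref{eq:para}. We obtain
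\[
\Big|\sum_R|R|\int\beta_RG_R\Big|\lesssim|\Omega|^{1/2}\|g\|_2,
\]
and the claim follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T1}(b)]
By \eqref{eq:dec2}, $\Pi$ is bounded on $L^2$. Each of its summands is a multiple of $\ave{f,\phi}\ave{g,\psi}$. Here $\psi$ is a combination of at most two functions $\chi_X^{B'}$, and $\phi$ is supported in $3X$ for each of them.

Let $\sigma$ be a set of variables. Suppose that $g\in\cS$ is a finite sum of functions $\chi_R\otimes v_R$, where the $R\subset\Omega$ are rectangles in the variables $\sigma$. Let $\tilde\Omega$ be the union of the $3R$, so that $|\tilde\Omega|\lesssim|\Omega|$. If $\ave{g,\chi_X^{B'}}\ne0$, then the sides of $X$ in $\sigma$ lie in some $R$. Consequently, for any step function $u$ of the other variables,
\begin{equation}\label{eq:test}
|\ave{\Pi(1\otimes u),g}|=|\ave{\Pi(1_{\tilde\Omega}\otimes u),g}|\lesssim|\Omega|^{1/2}\|u\|_2\|g\|_2.
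\end{equation}

\emph{The symbol $T1$.} Only the full paraproduct survives on the constant function, so $\ave{\Pi1,g}=\ave{T1,g}$. Thus \eqref{eq:test} with $\sigma=\{1,2,3\}$ shows that the coefficients of $T1$ with respect to the functions $\chi_X$ form a Carleson sequence over all dyadic rectangles. This settles $B=\{1,2,3\}$.

Now let $B=\sigma=\{1,2,3\}\setminus\{j\}$ with $j\in\{2,3\}$. Let $\ell_R$ be the length that completes $R$ to a Zygmund rectangle. Let $\beta_R(x_j)$ take the normalized coefficients of $T1$ as its values. We have just verified condition (1) of Lemma \ref{lem:fill}.

For (2), take $g=\sum_Rc_R\chi_R\otimes1_L$ with $\ell_R<|L|$, and $u=1_{3L}$. The summands of $\Pi$ that survive on $1\otimes u$ have $X\in\DZ$, and their $\psi$ contains $\dot q_1$. Hence $X^1=R^1$ for some $R$, and the other side of $X$ in $\sigma$ lies in the corresponding side of $R$. This forces $|X^j|\le\ell_R$, and so $X^j\subset L$. Therefore $u$ may be replaced by $1$, and \eqref{eq:test} gives (2). Thus $T1\in\BMO_Z$.

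\emph{Condition {\rm(D)}.} Fix $i$, $|n|\le1$ and $Q^i$. Let $u$ and $v$ be the $i$th factors of $\chi_P^A$ and $\chi_Q^B$.

If $i\in\{1,2\}$, the rectangles $Q'$ form a nested one-parameter system. Let $H$ be one of them. For $Q'\subset H$, estimate \eqref{eq:Z} gives
\[
\mu_{i,n}(Q)=|Q|^{-1}\ave{T(u\otimes1_{3H}),\chi_Q^B}+O\big((|Q'|/|H|)^{\eps/2}\big).
\]
Bessel's inequality and the boundedness of $T$ now give $\sum_{Q'\subset H}|\mu_{i,n}(Q)|^2|Q'|\lesssim|H|$.

Let $i=3$ and $\sigma=\{1,2\}$. The resolution \eqref{eq:res} extends to $f=1\otimes1\otimes u$ by dominated convergence, and so do the identities leading to \eqref{eq:dec2}. The form $T_0$ vanishes on this $f$. So does $\Pi_{\rm far}$, apart from its non-transposed part $\Pi^3$ in the direction $3$. In $\Pi^3$, the factors of $\phi$ and $\psi$ in the variables $\sigma$ live on the same intervals. Hence \eqref{eq:test} also holds for $\Pi+\Pi^3$. We conclude that
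\[
|\ave{T(1\otimes1\otimes u),G\otimes v}|\lesssim|\Omega|^{1/2}\|u\|_2\|G\otimes v\|_2
\]
for all combinations $G$ of functions $\chi_R$ with $R\subset\Omega$ and $|R|\ge\ell_3$. This is (D) if $2\in B$.

If $2\notin B$, apply Lemma \ref{lem:fill} with $d=2$, $R=Q^1$, $\ell_R=\ell_3/|R|$, and $\beta_R=\mu_{3,n}(Q)$ on $Q^2$. The last display gives condition (1). For (2), let $H$ be a dyadic interval, $R\subset H$ and $\ell_R<|L|$. By \eqref{eq:Z},
\[
\ave{\beta_R}_L=\frac{\ave{T(1_{3H}\otimes1_L\otimes u),\chi_R\otimes1_L\otimes v}}{|R||L|\ell_3}+O\Big(\Big(\frac{|R|}{|H|}\Big)^\eps+\Big(\frac{\ell_R}{|L|}\Big)^\eps\Big).
\]
By Bessel's inequality and the summation of two geometric series, $\sum_{R}|\ave{\beta_R}_L|^2|R|\lesssim|H|$, as required.

The same arguments apply to $T^*$.
\end{proof}

\section{Counterexamples}

\subsection{A family of Zygmund SIOs}
Let $\phi,\psi$ be smooth real functions supported in $[0,1]$, with $\int\phi=1$, $\int\psi=0$ and $\|\psi\|_2=1$. Put $\psi_m=\psi(\cdot-m)$. For a dyadic $R\subset\R^2$ of area one, let $\phi_R$ and $\psi_R$ be $\phi\otimes\phi$ and $\psi\otimes\psi$ composed with the affine map of $R$ onto $[0,1]^2$. The $\psi_R$ satisfy Bessel's inequality.

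Let $H\ge1$ be an integer and let $\mathcal C$ be a finite family of such rectangles. Given integers $0\le m(R)<H$, define
\begin{equation}\label{eq:ex}
Tf=H^{-3}\sum_{R\in\mathcal C}\pm\ave{f,\phi_R\otimes\psi_{m(R)}}\,\psi_R\otimes\psi_0.
\end{equation}
Since $\int\psi=0$, all $T_\sigma1$ vanish, as do the partial symbols in the directions $1$ and $2$.

We check that $T$ is of logarithmic type with absolute constants. Its kernel vanishes unless $t=|z_3|\le H$. For such $t$ and all $s>0$,
\begin{equation}\label{eq:log}
\frac{\log(2+1/s)}{1+s^2}\lesssim H^2\,\frac{\log(s/t+t/s)}{s^2+t^2}.
\end{equation}
With $s=|z_1z_2|$, the fraction on the right equals $D_{\log}(z)/|z_1z_2z_3|$.

Only widths $r=|R^1|$ in $[|z_1|,1/|z_2|]$ contribute to $K(x,y)$, with one rectangle for each width. So $|K|\lesssim H^{-3}\log(2+1/s)1_{\{s\le1\}}$. Derivatives in the three variables cost at most $1/|z_1|$, $1/|z_2|$ and $H/|z_3|$. By \eqref{eq:log}, the full kernel estimates hold.

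For each width, at most two intervals $R^1$ have $\ave{1_{I^1},\psi_{R^1}}\ne0$. Hence, now with $s=|I^1||z_2|$,
\[
|K_{I^1}|\lesssim H^{-3}\sum_{r\le1/|z_2|}\min\{r,|I^1|\}^2\lesssim H^{-3}|I^1|^2\,\frac{\log(2+1/s)}{1+s^2},
\]
and \eqref{eq:log} applies again. Similarly,
\[
|K_{I^{23}}|\lesssim\sum_{r\ge|z_1|}\frac{|I^{23}|}{r}\lesssim\frac{|I^{23}|}{|z_1|},\qquad|\ave{T1_I,1_I}|\lesssim\sum_r\frac{\min\{r,|I^1|\}^2}{r}|I^{23}|\lesssim|I|.
\]
The derivatives of the partial kernels are estimated in the same way.

\subsection{Proof of Theorem \ref{thm:ex}(a)}
We use Carleson's example \cite{Ca} in the form presented by Tao \cite{Tao}. We recall it because we need rectangles of equal area.

Suppose that $\mathcal C$ consists of dyadic rectangles of equal area in $[0,1]^2$, that $\sum_{\mathcal C}|R|=1$, and that
\begin{equation}\label{eq:box}
\sum_{R\in\mathcal C,\ R\subset R_0}|R|\le|R_0|\qquad\text{for all dyadic }R_0.
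\end{equation}
For large $N$, take the images of $\mathcal C$ under the maps $(x,y)\mapsto((2j+x)2^{-N-1},y)$, $0\le j<2^N$, and under the same maps with the coordinates exchanged. The new family has the same properties. Indeed, if both halves of the family contribute to \eqref{eq:box}, then both sides of $R_0$ are at least $2^{-N}$, and each half contributes at most $|R_0|/2$. The measure $\eta$ of the union becomes $\eta-\eta^2/4$, because the two halves are independent on each dyadic square of side $2^{-N}$.

Iterating from $\{[0,1]^2\}$ and rescaling, we get families of rectangles of area one that satisfy \eqref{eq:box} and have $|O|/\#\mathcal C$ arbitrarily small, where $O=\bigcup\mathcal C$.

Take $H=1$ in \eqref{eq:ex}, and let $f=1_O\otimes\psi_0$. Then $Tf=\sum\pm\psi_R\otimes\psi_0$. Averaging over the signs, we find a choice with $\|Tf\|_2^2\ge\#\mathcal C$. On the other hand, $\|f\|_2^2=|O|$.

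It remains to check the testing conditions. If $\sigma\subset\{3\}$, Bessel's inequality gives
\[
\|T_\sigma1_I\|_2^2\lesssim|I^3|\sum_{R\in\mathcal C}|R\cap(I^1\times I^2)|^2.
\]
The rectangles with $|R^j|\le|I^j|$ for $j=1,2$ contribute $O(|I|)$ by \eqref{eq:box}. Those of a given shape with $|R^j|>|I^j|$ contribute at most $|I||I^j|/|R^j|$, which is summable over the shapes.

If $\sigma$ contains $j\in\{1,2\}$, then $1_{I^j}$ is paired with $\psi_{R^j}$. The part of $T_\sigma1_I$ with $|R^j|=r$ then has norm
\[
\lesssim\min\{r/|I^j|,|I^j|/r\}^{1/2}|I|^{1/2},
\]
which is again summable. \qed

\subsection{Proof of Theorem \ref{thm:ex}(b)}
Choose $H^7$ different shapes of area one, and a dyadic square $O$ that is tiled by each of them. Let $\mathcal C$ consist of all the tiles. Give each value of $m(R)$ to $H^6$ of the shapes.

Put $f_m=\ave{f,\psi_m}$, a function of $(x_1,x_2)$. Rectangles of the same shape are disjoint, so Bessel's inequality gives
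\[
\|Tf\|_2^2\lesssim H^{-6}\sum_R|\ave{f_{m(R)},\phi_R}|^2\lesssim\sum_m\|f_m\|_2^2\le\|f\|_2^2.
\]
Now let $f=1_O\otimes\sum_{m<H}\psi_m$, so that $\|f\|_p\sim(H|O|)^{1/p}$. For a suitable choice of signs, $\|Tf\|_2^2\ge H^{-6}\#\mathcal C=H|O|$. Since $Tf$ is supported in $O\times[0,1]$, H\"older's inequality gives $\|Tf\|_p\ge H^{1/2}|O|^{1/p}$ for $p>2$. Hence $\|T\|_{L^p\to L^p}\gtrsim H^{1/2-1/p}$. \qed

\end{document}
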